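\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SplExt}{SplExt}

\title[Central extensions of associative algebras]{A short proof of the characterization of central extensions of associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A surjection of associative algebras is a central extension relative to commutative algebras if and only if its kernel lies in the centre. We prove this theorem from the definitions in half a page, without actions, Fr\"ohlich's notion of centrality, or any result of categorical Galois theory. The point is that the commutator ideal of the diagonal is already an ideal of the kernel pair. We also prove, without descent, Janelidze's companion theorem that weakly action representable categories are action accessible.
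\end{abstract}

\maketitle

\section{The theorem and its known proofs}

Fix a commutative unital ring $K$. An \emph{algebra} is an associative $K$-algebra, not necessarily unital. Let $R(A)$ be the ideal of $A$ generated by the commutators $[a,b]=ab-ba$. An ideal of $A$ is \emph{central} if its elements commute with all elements of $A$.

Following Janelidze and Kelly \cite{JK}, a surjective homomorphism $P\to S$ is \emph{trivial} if the square
\begin{equation}\label{square}
\begin{CD}
P @>>> P/R(P)\\
@VVV @VVV\\
S @>>> S/R(S)
\end{CD}
\end{equation}
is a pullback. Pullbacks of algebras are computed on underlying sets. A surjective homomorphism $\alpha\colon A\to B$ is \emph{categorically central} if the first projection of
\[
A\times_BA=\{(a,a')\in A\times A:\alpha(a)=\alpha(a')\}
\]
onto $A$ is trivial. Exchanging the coordinates shows that the second projection gives the same notion.

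\begin{theorem}[{\cite[Theorem 3.4]{J}}]\label{main}
A surjective homomorphism of algebras $\alpha\colon A\to B$ is categorically central if and only if its kernel is a central ideal of $A$.
\end{theorem}

\subsection*{Previous proofs}
I know of two proofs, both recorded in \cite{J}.

The first passes through the central extensions of Fr\"ohlich \cite{F} and Lue \cite{L}. One checks that the kernel is central exactly when all pairs $u,v\colon C\to A$ with $\alpha u=\alpha v$ agree on $R(C)$. This check is called easy in \cite{J} and is not written out there. One then applies \cite[Theorem 5.2]{JK}, which identifies this condition with categorical centrality in varieties of $\Omega$-groups. The deduction is brief, but it leaves the pullback property to that theorem.

The second is Janelidze's proof in \cite[Sections 2 and 3]{J}. It sets up the equivalence between actions and split extensions, and shows that a symmetric action descends to the commutative quotient of the acting algebra. It then builds a commutative semidirect product and recovers the given split extension from it by pullback. Finally it uses two results of \cite{JK} to pass from this auxiliary pullback to the square \eqref{square}.

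\subsection*{What is new}
The contribution is the proof in Section 2. It shows that when the kernel is central, the commutator ideal of the diagonal is an ideal of all of $A\times_BA$. This determines the square \eqref{square} explicitly, and the square is then a pullback by inspection. Each earlier proof needs an intermediate notion, together with a general theorem that converts it into the required pullback. The present proof needs neither, and it cites no result. The Fr\"ohlich--Lue description becomes a corollary (Section 3).

The one computation we use, that a central ideal annihilates commutators, is well known. It appears, for example, in \cite[Section 3]{Je}, and in the language of actions in the proof of \cite[Lemma 3.1]{J}.

Section 4 is independent of the rest. It gives a direct proof of the other theorem announced in \cite{J}.

\section{Proof of Theorem \ref{main}}

Let $X=\Ker\alpha$ and $P=A\times_BA$. As a module, $P=S\oplus Y$, where $S=\{(a,a):a\in A\}$ is a subalgebra and $Y=0\times X$ is an ideal. Identifying $A$ with $S$, the first projection becomes the projection $S\oplus Y\to S$. Since $[(a',a),(0,x)]=(0,[a,x])$, the ideal $X$ is central in $A$ if and only if $Y$ is central in $P$. So it suffices to prove the following.

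\begin{quote}
$(*)$ \emph{If an algebra $P$ is the direct sum of a subalgebra $S$ and an ideal $Y$, then the projection $P\to S$ is trivial if and only if $Y$ is central.}
\end{quote}

Suppose that \eqref{square} is a pullback. For $p\in P$ and $y\in Y$, the elements $py$ and $yp$ have the same image in $S$, namely $0$, and the same image in $P/R(P)$. Hence they are equal.

Conversely, suppose that $Y$ is central. For $y\in Y$ and $s,t\in S$, both $ys$ and $y$ are central, so
\[
yst=tys=yts.
\]
Thus $y$ annihilates the commutators of $S$. Being central, it annihilates on both sides the ideal $R(S)$ of $S$ that they generate. Therefore $R(S)$ is an ideal of $P=S\oplus Y$. It contains every commutator of $P$, because $[s+y,t+z]=[s,t]$ for $y,z\in Y$. As $R(S)\subseteq R(P)$, we get $R(P)=R(S)$. So, on underlying modules, \eqref{square} is the square
\[
\begin{CD}
S\oplus Y @>{\eta\oplus 1_Y}>> (S/R(S))\oplus Y\\
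@VVV @VVV\\
S @>{\eta}>> S/R(S),
\end{CD}
\]
where $\eta$ is the quotient map and the vertical maps are the projections. This is a pullback. \qed

\section{The other definitions of centrality}

Central extensions can be defined in two further ways, which are known from \cite{JK} to be equivalent to the one above. In our case these equivalences also need no general theory.

\begin{corollary}
For a surjective homomorphism $\alpha\colon A\to B$ with kernel $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is central in $A$.
\item[(b)] $\alpha$ is categorically central (\emph{normal}, in the terminology of \cite{JK}).
\item[(c)] For some surjective homomorphism $e\colon E\to B$, the projection $E\times_BA\to E$ is trivial ($\alpha$ is \emph{central} in the sense of \cite{JK}).
\item[(d)] Any two homomorphisms $u,v\colon C\to A$ with $\alpha u=\alpha v$ agree on $R(C)$.
\end{enumerate}
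If $\alpha$ has a homomorphic section $\beta$, these conditions hold if and only if $\alpha$ is trivial.
\end{corollary}

\begin{proof}
(a)$\Rightarrow$(b) is part of Theorem \ref{main}. For (b)$\Rightarrow$(c), take $e=\alpha$.

(c)$\Rightarrow$(a). Let $a\in A$ and $x\in X$, and choose $t\in E$ with $e(t)=\alpha(a)$. The commutator $[(t,a),(0,x)]=(0,[a,x])$ vanishes both in $E$ and in the commutative quotient of $E\times_BA$. By the pullback property it is zero.

(a)$\Rightarrow$(d). In the notation of Section 2, the homomorphism $\langle u,v\rangle\colon C\to P$ maps $R(C)$ into $R(P)=R(S)$, which lies in the diagonal.

(d)$\Rightarrow$(a). The two projections $P\to A$ agree on the commutator $[(a,a),(0,x)]=(0,[a,x])$, so $[a,x]=0$.

The last assertion is $(*)$ applied to $A=\beta(B)\oplus X$.
\end{proof}

\section{Weak action representability implies action accessibility}

Let $\mathcal C$ be a semi-abelian category and $X$ an object. A \emph{split extension} $E$ of $B$ by $X$ consists of morphisms $\kappa\colon X\to A$, $\alpha\colon A\to B$ and $\beta\colon B\to A$ with $\kappa=\ker\alpha$ and $\alpha\beta=1$. A \emph{morphism} $(f,g)\colon E\to E'$ consists of $f\colon A\to A'$ and $g\colon B\to B'$ with
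\[
f\kappa=\kappa',\qquad \alpha'f=g\alpha,\qquad f\beta=\beta'g.
\]
Let $\SplExt(B,X)$ be the set of split extensions of $B$ by $X$, up to isomorphisms with $g=1_B$. It is contravariant in $B$ by pullback, written $E\mapsto g^*E$.

The category $\mathcal C$ is \emph{weakly action representable} \cite{J} if for each $X$ there are an object $M$ and a natural injection
\[
\mu\colon\SplExt(-,X)\longrightarrow\hom(-,M).
\]
A split extension with kernel $X$ is \emph{faithful} if it receives at most one morphism from each split extension with kernel $X$. The category is \emph{action accessible} \cite{BJ} if every split extension has a morphism to a faithful one.

\begin{theorem}[{\cite[Theorem 4.6]{J}}]\label{second}
Every weakly action representable semi-abelian category is action accessible.
\end{theorem}

The proof in \cite{J} imports a descent result from \cite{BJK}: the functor $\SplExt(-,X)$ sends coequalizers of equivalence relations to equalizers. We replace it by a short check that one subobject is normal. The link between action accessibility and normality of centralizers is known \cite{BJ,CM}. The recent survey \cite{M} also treats Theorem \ref{second}; our comparison is only with the original proof.

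We use four basic properties of semi-abelian categories \cite{JMT,BB}.
\begin{enumerate}
\item[(F1)] Every morphism factors as the cokernel of its kernel followed by a monomorphism.
\item[(F2)] The image of a kernel under a regular epimorphism is a kernel.
\item[(F3)] A commutative square in which two parallel arrows are regular epimorphisms is a pullback if the induced map between their kernels is invertible. (This is the short five lemma.)
\item[(F4)] In a split extension, $\kappa$ and $\beta$ are jointly epimorphic.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{second}]
A morphism $(f,g)\colon F\to E'$ gives $F\cong g^*E'$ by (F3), so
\begin{equation}\label{natural}
\mu(F)=\mu(E')\,g.
\end{equation}
By (F4), $g$ determines $f$. Hence $E'$ is faithful whenever $\mu(E')$ is a monomorphism.

Now let $E=(\kappa,\alpha,\beta)$ be any split extension, put $\varphi=\mu(E)$, and let $n\colon N\to B$ be the kernel of $\varphi$. We shall divide $E$ by $N$.

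\emph{The monomorphism $\beta n\colon N\to A$ is a kernel.}
Let $r_1,r_2\colon T\to B$ be the kernel pair of $\varphi$. Since $\varphi r_1=\varphi r_2$ and $\mu$ is a natural injection, $r_1^*E\cong r_2^*E$. So a single split extension of $T$, with section $\sigma$ say, has two morphisms $(s_1,r_1)$ and $(s_2,r_2)$ to $E$, each exhibiting it as a pullback of $E$.

The kernel of $r_1$ is $k=\langle 0,n\rangle\colon N\to T$. By the first pullback, the kernel of $s_1$ is the morphism with components $k$ in $T$ and $0$ in $A$. This morphism is $\sigma k$, because $s_1\sigma k=\beta r_1k=0$. By the second pullback, $s_2$ is a regular epimorphism, since $r_2$ is one. Now $s_2\sigma k=\beta r_2k=\beta n$, so $\beta n$ is a kernel by (F2).

\emph{The quotient is faithful.}
Let $p\colon A\to A'$ and $q\colon B\to B'$ be the cokernels of $\beta n$ and $n$. Then $\alpha$ and $\beta$ induce $\alpha'$ and $\beta'$ with
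\[
\alpha'p=q\alpha,\qquad \beta'q=p\beta,\qquad \alpha'\beta'=1.
\]
We have $\ker p=\beta n$ and $\ker q=n$, and $\alpha$ induces $1_N$ between these kernels. By (F3) the square $\alpha'p=q\alpha$ is a pullback, so $p\kappa$ is a kernel of $\alpha'$. Thus $E'=(p\kappa,\alpha',\beta')$ is a split extension with kernel $X$, and $(p,q)\colon E\to E'$ is a morphism. By \eqref{natural}, $\varphi=\mu(E')q$. By (F1), $\mu(E')$ is a monomorphism, and so $E'$ is faithful.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} F. Borceux and D. Bourn, \emph{Mal'cev, Protomodular, Homological and Semi-Abelian Categories}, Kluwer, 2004.

\bibitem{BJK} F. Borceux, G. Janelidze and G. M. Kelly, \emph{On the representability of actions in a semi-abelian category}, Theory Appl. Categ. \textbf{14} (2005), 244--286.

\bibitem{BJ} D. Bourn and G. Janelidze, \emph{Centralizers in action accessible categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{50} (2009), 211--232.

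\bibitem{CM} A. S. Cigoli and S. Mantovani, \emph{Action accessibility via centralizers}, J. Pure Appl. Algebra \textbf{216} (2012), 1852--1865.

\bibitem{F} A. Fr\"ohlich, \emph{Baer-invariants of algebras}, Trans. Amer. Math. Soc. \textbf{109} (1963), 221--244.

\bibitem{J} G. Janelidze, \emph{Central extensions of associative algebras and weakly action representable categories}, arXiv:2206.02744 (2022).

\bibitem{JK} G. Janelidze and G. M. Kelly, \emph{Galois theory and a general notion of central extension}, J. Pure Appl. Algebra \textbf{97} (1994), 135--161.

\bibitem{JMT} G. Janelidze, L. M\'arki and W. Tholen, \emph{Semi-abelian categories}, J. Pure Appl. Algebra \textbf{168} (2002), 367--386.

\bibitem{Je} J. Jelisiejew, \emph{On commutativity of ideal extensions}, arXiv:1305.3024 (2013).

\bibitem{L} A. S.-T. Lue, \emph{Baer-invariants and extensions relative to a variety}, Proc. Cambridge Philos. Soc. \textbf{63} (1967), 569--578.

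\bibitem{M} M. Mancini, \emph{Actions in varieties of non-associative algebras: a survey}, arXiv:2610.18302 (2026).

\end{thebibliography}

\end{document}
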